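# Geometric theta-lifting for $(\mathrm{GSp}_{2n},\mathrm{GSO}_{2m})$ from a single Hecke operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lysenko's theorem that geometric theta-lifting for $(\mathrm{GSp}_{2n},\mathrm{GSO}_{2m})$ commutes with Hecke functors. For the spin representation the theorem is a finite-dimensional statement, which follows from a support argument for the Fourier transform. Since this representation is faithful, commutative algebra gives all the others. Two clauses of the original statement need correction, as we show by counterexamples.

## 1. The theorem

Let $X$ be a smooth projective connected curve over an algebraically closed field of characteristic $p>2$, with canonical bundle $\Omega$. We use $\bar{\mathbb Q}_\ell$-sheaves and ignore Tate twists. Fix $n,m\ge1$ and an étale double cover $\tilde X\to X$ with group $\Sigma=\{1,\sigma\}$. Let $G=\mathrm{GSp}_{2n}$, and let $H$ be the twist of $\mathrm{GSO}_{2m}$ by $\tilde X$.

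The stack $\mathrm{Bun}_{G,H}$ classifies a $G$-bundle $(M,\wedge^2M\to A)$, an $H$-bundle $(V,\mathrm{Sym}^2V\to C)$ and an isomorphism $A\otimes C\cong\Omega$. Put $\lambda=\det R\Gamma(X,-)$. The line bundle
$$\mathcal B=\lambda(M)^m\otimes\lambda(V)^n\otimes(\lambda(\mathcal O)\otimes\lambda(A))^{-nm}$$
is a square root of $\lambda(M\otimes V)$. Thus $(M\otimes V,\mathcal B)$ is a metaplectic bundle. Let $\Theta$ be the resulting pullback of the theta-sheaf of [L1].

Put $(G_1,G_2)=(H,G)$ if $m\le n$, and $(G_1,G_2)=(G,H)$ if $m>n$. The theta-lifting functor is
$$F:\mathrm D(\mathrm{Bun}_{G_1})\to \mathrm D(\mathrm{Bun}_{G_2}),\qquad FK=p_{2!}(\Theta\otimes p_1^*K).$$
We use the same letter in families. We omit the constant normalizing shifts in $F$ and in the Hecke functors $\mathrm{Hk}$.

The $L$-groups are ${}^LG=\mathrm{GSpin}_{2n+1}\times\Sigma$ and ${}^LH=\mathrm{GSpin}_{2m}\rtimes\Sigma$. Let $W_G,W_H$ be their vector representations; $\sigma$ acts trivially on $W_G$ and by a reflection on $W_H$. The *central $\mathbb G_m$* is the kernel of $\mathrm{GSpin}\to\mathrm{SO}$. Let $\mathrm{sgn}$ be the sign character of $\Sigma$, let $t$ be the standard character of $\mathbb G_m$, and put $\Pi_r=\bigoplus_{|j|\le r}t^{2j}$.

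We consider homomorphisms $\bar\kappa:{}^LG_1\times\mathbb G_m\to{}^LG_2$ over $\Sigma$ which invert the central $\mathbb G_m$, map $\mathrm{Spin}\times\mathbb G_m$ into $\mathrm{Spin}$, and satisfy
$$
\begin{aligned}
\bar\kappa^*W_G&\cong\mathrm{sgn}\otimes(W_H\oplus\Pi_{n-m})&&(m\le n),\\
\bar\kappa^*W_H&\cong(\mathrm{sgn}\otimes W_G)\oplus\Pi_{m-n-1}&&(m>n).
\end{aligned}\tag{1}
$$
Such a $\bar\kappa$ is unique up to $\check G_2$-conjugacy. Indeed, isomorphic orthogonal representations are isometric, and $-1$ on $\Pi_r$ adjusts the determinant of the isometry. The two lifts of the value at $\sigma$ are conjugate by a lift of $-1\in\mathrm{SO}_{2m}$. On the identity component, $\bar\kappa$ is the homomorphism $\kappa$ of [Ly, §2.5].

**Theorem.** *Such a $\bar\kappa$ exists, and there are isomorphisms on $X\times\mathrm{Bun}_{G_2}$*
$$\alpha_R:\mathrm{Hk}(R,FK)\xrightarrow{\sim}F\,\mathrm{Hk}(\bar\kappa^*R,K),$$
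*functorial in $R\in\mathrm{Rep}({}^LG_2)$ and $K$, and induced by isomorphisms of kernels. Their pullbacks to $\tilde X$ extend functorially to all $R\in\mathrm{Rep}(\check G_2)$.*

*They are compatible with tensor products as follows. Consider the conditions of* [L3, §2.1]:

- **(H1)** *the two orders of iterating $\alpha_{R_1}$ and $\alpha_{R_2}$ over $X^2$ agree;*
- **(H2)** *the iterates restrict to $\alpha_{R_1\otimes R_2}$ on the diagonal.*

*Then:*

- **(a)** *(H1) holds off the diagonal.*
- **(b)** *(H1) and (H2) hold over every point of the diagonal.*
- **(c)** *Both hold globally modulo maps that strictly lower the $\mathbb G_m$-weight. In particular, they hold exactly if $m=n$ or $m=n+1$.*

This is [Ly, Theorems 2.5.5 and 2.5.8], for all $n$, $m$ and $\tilde X$, with two corrections. The value $\bar\kappa(\sigma)$ printed there differs from (1). Also, a literal reading of [Ly] asks for (H1) on all of $X^2$ in all ranks, although the proof there treats a fixed point of the curve. I do not prove these two clauses, because both are false in general (§5). The applications in [Ly] and [L3] have $m\in\{n,n+1\}$.

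### Previous work and what is new

The classical result for isometry groups is due to Rallis [Ra]. The only proof I know of the geometric theorem is Lysenko's [Ly]. It builds on his results for $(\mathrm{Sp}_{2n},\mathrm{SO}_{2m})$ and $(\mathrm{GL}_n,\mathrm{GL}_m)$ in [L2]. It uses geometric Jacquet functors, hyperbolic localization, and a passage through Frobenius traces to representations of groups over local fields. Mezer [Me] treats the local statement for $(\mathrm{Sp}_{2n},\mathrm{SO}_{2n})$ and D-modules by computing with the vector representation.

The proof below uses no result of these papers. Its inputs are geometric Satake [MV], the decomposition and hard Lefschetz theorems [BBD], and the construction of the geometric Weil representation [LL]. The new points are the finite-dimensional proof for the spin representation (Proposition 3) and the deduction of the whole theorem from that case (§4). Section 2 sets up the local category.

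Several ideas are borrowed. Proposition 3 geometrizes the Eichler commutation relation for $T(p)$, studied by Freitag, Yoshida and Walling (see [Wa]). The functional in Lemma 4 is Rallis's. The estimate in Lemma 2 is that of the monopole formula. The algebra in §4 and its commutativity by fusion are familiar from [BFN] and [BZSV, §8]. Step 3 of §4 is a graded case of Luna's slice theorem.

## 2. The local category

### 2.1. Finite rank

Let $E$ be a symplectic vector bundle of rank $2d$ on a stack $B$; for us $d$ is always even. For a Lagrangian subbundle $\Lambda$, the *model* $\mathcal H_\Lambda$ is the DG category of constructible complexes on the Heisenberg group $E\times\mathbb A^1$ that are $(\Lambda\times\mathbb A^1,\mathcal L_\psi)$-equivariant on the left. Here $\mathcal L_\psi$ is the Artin–Schreier sheaf. A Lagrangian complement identifies $\mathcal H_\Lambda$ with $\mathrm D(E/\Lambda)$. Let $\delta_\Lambda$ be the constant sheaf on the zero section. Put $\det(\Lambda:\Lambda')=\det\Lambda\otimes(\det\Lambda')^{-1}$.

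We use the following result [LL, Theorem 1, §§2.3 and 3.2–3.5].

> A square root of $\det(\Lambda:\Lambda')$ determines an equivalence $\mathcal H_{\Lambda'}\to\mathcal H_\Lambda$, given by convolution with a kernel. These *intertwiners* are transitive, perverse t-exact and compatible with base change. If $\Lambda\cap\Lambda'$ is a subbundle, then $\det(\Lambda/\Lambda\cap\Lambda')$ is a second square root. In that case the intertwiner is the partial Fourier transform, tensored with the sign local system $\mathrm{or}(\Lambda,\Lambda')$ comparing the two roots.

The universal kernels are shifted simple perverse sheaves. So the transitivity isomorphisms, normalized on the diagonal, are automatically coherent.

Suppose we are given *reference* Lagrangians locally on $B$, with a transitive system of square roots of their relative determinants. An *orientation* of a Lagrangian is a square root of its determinant relative to one, hence every, reference Lagrangian. The models of oriented Lagrangians glue to a category $\mathcal W(E)$. It admits pullback and proper direct image along the base, and tensor products with $\mathrm D(B)$.

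For an oriented $L$, let $\langle L|K\rangle\in\mathrm D(B)$ be the restriction of $K\in\mathcal H_L$ to the zero section, shifted by $[-d]$. Then
$$\langle L|\delta_\Lambda\rangle=\mathrm{or}(L,\Lambda)[-\dim L\cap\Lambda]\quad\text{where this dimension is constant},\tag{2}$$
$$\mathrm{Hom}(K,\delta_\Lambda)=\mathrm{Hom}(\langle\Lambda|K\rangle[d],\bar{\mathbb Q}_\ell).\tag{3}$$

For an isotropic subbundle $J$, extension by zero gives a fully faithful functor $\mathcal W(J^\perp/J)\to\mathcal W(E)$, taking $\delta_{\Lambda/J}$ to $\delta_\Lambda$. There is also an exterior product $\mathcal W(E_1)\times\mathcal W(E_2)\to\mathcal W(E_1\oplus E_2)$.

To see that both commute with intertwiners, note that the kernel obtained from the smaller spaces is bi-equivariant. It is therefore the true kernel tensored with a complex from the base: transport it to $\mathcal H_{\Lambda'}$, where bi-equivariant objects live on the zero section. By transitivity this complex is invertible. In the universal case it is thus a local system on a product of Lagrangian Grassmannians. It is trivialized on the diagonal, hence everywhere by simple connectedness.

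If $L\cap J=0$, then $\langle L|-\rangle$ restricts to $\langle L\cap J^\perp|-\rangle$ on $\mathcal W(J^\perp/J)$, as one sees in the model of $(L\cap J^\perp)+J$. We normalize this identification by (2) for transversal pairs, which makes it transitive in $J$.

### 2.2. Pairs and modifications

Let $I=\{1\}$ or $\{1,2\}$. A *pair $b$ of type $a\in\mathbb Z^I$* consists of points $x_i\in X$, a $\mathrm{GSp}_{2n}$-bundle $M$ and a $\mathrm{GO}_{2m}$-bundle $V$ on their formal neighbourhood, and an isomorphism $A\otimes C\cong\Omega(\sum a_ix_i)$. Using $\mathrm{GO}_{2m}$ keeps track of $\Sigma$. Let $\mathcal P_I$ be the stack of pairs of all types.

A *modification* $b\dashrightarrow b'$ is an isomorphism on the punctured neighbourhood with $A'=A(-\sum c_ix_i)$ and $C'=C(-\sum c_i'x_i)$. The integers $c_i,c_i'$ are its *degrees*. As usual, we work with reduced stacks and with sufficiently large finite-type quotients of jet groups.

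Let $E_b$ be the space of sections of $M\otimes V$ on the punctured neighbourhood, with the residue symplectic form. If $b$ has type $0$, the regular sections form a Lagrangian lattice $\Lambda_b$. For a modification between pairs of type $0$, put
$$\beta(b,b')=\det(M:M')^m\otimes\det(V:V')^n\otimes\det(A:A')^{-nm}.$$
Call a pair *split* if $M=\mathcal O^n\oplus A^n$. Call a modification of split pairs *split* if on $M$ it is induced by the modification of $A$.

**Lemma 1.** *There is an isomorphism $\beta(b,b')^2\cong\det(\Lambda_b:\Lambda_{b'})$ compatible with composition. It is compatible with $\mathcal B^2\cong\lambda(M\otimes V)$, after a rescaling of the latter that does not change $\Theta$. For $x_1\ne x_2$ it is the product of the one-point isomorphisms, up to a sign depending only on the degrees.*

*Proof.* In the split case, $M\otimes V=V^n\oplus(V^*\otimes\Omega)^n$ and $\beta=\det(V^n:V'^n)$. Residue duality gives the local isomorphism and Serre duality gives a global one. They have the stated properties up to Koszul signs. Any such signs in compositions are removed by the factor $(-1)^{e(e-1)/2}$, where $e=\dim(V^n:V'^n)$ locally and $e$ is the Euler characteristic of $V^n$ globally.

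In general, let $P\dashrightarrow P'$ be a modification of vector bundles with $\det P'=(\det P)(-\sum e_ix_i)$. A basis of another bundle $Q$ gives an isomorphism
$$\det(P\otimes Q:P'\otimes Q)\cong\det(P:P')^{\mathrm{rk}\,Q}\otimes\bigotimes_i(\det Q_{x_i})^{e_i},$$
which is independent of the basis. Applying this twice shows that $\det(\Lambda_b:\Lambda_{b'})\otimes\beta^{-2}$ is pulled back along the map forgetting $M$ and $M'$.

Split modifications form a section of that map. Its fibres, also for chains of modifications and for global bundles, are quotients of iterated affine Grassmannians of $\mathrm{Sp}_{2n}$. Functions on them are constant. So the isomorphism extends uniquely from the section and keeps its properties.

Finally, on the section, the given global isomorphism differs from ours by a function on $\mathrm{Bun}_H$. This function is locally constant, because $\mathrm{Bun}_H$ is covered by countably many projective Beilinson–Drinfeld Schubert varieties. It therefore has a square root, and rescaling by it does not change $\Theta$. ∎

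### 2.3. Hecke functors

For $D=\sum r_ix_i$ with $2r_i\ge a_i$, let $J_D\subset E_b$ be the lattice of sections of $M\otimes V(-D)$. In $J_D^\perp/J_D$, take as reference Lagrangians the $\Lambda_{b'}/J_D$ with $b'$ of type $0$ and $\Lambda_{b'}\supset J_D$, with the roots $\beta$.

Let $\mathcal W_I$ be the union over $D$ of the categories $\mathcal W(J_D^\perp/J_D)$ over $\mathcal P_I$. Write $\mathcal W=\mathcal W_{\{1\}}$. The basic object is $\delta=\delta_{\Lambda_b}$, supported on pairs of type $0$.

The construction depends only on the restriction of $b$ to the punctured neighbourhood. Put
$$\mathbb G=({}^LG\times_\Sigma{}^LH)\times\mathbb G_m.$$
Then $\mathrm{Rep}(\mathbb G^I)$ acts on $\mathcal W_I$ by the usual formula
$$R*K=h_!(\mathcal S_R\otimes h'^*K),\qquad\text{so that}\qquad R*\delta=h_!(\mathcal S_R\otimes\delta_{\Lambda_{b'}}).$$
Here $h,h'$ send a modification to $b,b'$, and $t$ acts by $[-1]$. The Satake sheaf $\mathcal S_R$ is universally locally acyclic over $X^I$, and is compatible with convolution and with restriction to the diagonal [MV]. The action of $\Sigma$ descends it from $\mathrm{GSO}$ to $\mathrm{GO}$.

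A representation of ${}^LG$ or ${}^LH$ has *degree $a$* if the central $\mathbb G_m$ acts with weight $a$. Then $R*\delta$ is supported on pairs of type $a$.

Taking $D$ supported at $x_i$ defines $u_i:\mathcal W\to\mathcal W_{\{1,2\}}$. This functor preserves $\delta$, commutes with Hecke functors at $x_i$, and restricts to the identity on the diagonal.

### 2.4. Reduction to a local statement

Let $\mathrm{Bun}_I$ classify points $x_i$, a $G$-bundle, an $H$-bundle and an isomorphism $A\otimes C\cong\Omega(\sum a_ix_i)$ on $X$. It maps to $\mathcal P_I$. The sections of $M\otimes V$ on $X\setminus\{x_i\}$ form a Lagrangian $L\subset E_b$. Locally on $\mathrm{Bun}_I$, we have $L\cap J_D=0$ for large $D$.

The complex $L\oplus\Lambda_{b'}\to E_b$ computes $R\Gamma(X,M'\otimes V')$. So $\mathcal B(b')$ orients $L\cap J_D^\perp$, independently of $b'$ by Lemma 1. We obtain
$$\theta=\langle L|-\rangle:\mathcal W_I\to\mathrm D(\mathrm{Bun}_I).$$
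It takes $u_i$ to pullback. It commutes with Hecke functors because modifications do not change $L$.

The complex $\theta(\delta)$ makes sense for all metaplectic bundles. For a fixed point $x$ it is the theta-sheaf, up to shift [LL, Theorem 3]. Since $u_1\delta=u_2\delta$, it is constant in $x$. Thus $\theta(\delta)=\Theta$. The two resulting identifications over $X^2$ agree, since they agree on the diagonal and the theta-sheaf is perverse.

By base change, $\mathrm{Hk}(R,F-)$ has kernel $\theta(R*\delta)$, and $F\,\mathrm{Hk}(R',-)$ has kernel $\theta(\tau^*R'*\delta)$. Here $\tau$ is the Chevalley involution of ${}^LG_1$ induced by interchanging $b$ and $b'$. It inverts the central $\mathbb G_m$, and preserves $\mathrm{Spin}$ and the class of the vector representation.

It therefore suffices to construct isomorphisms in $\mathcal W$
$$\varepsilon_R:R*\delta\xrightarrow{\sim}\kappa_0^*R*\delta$$
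with the compatibilities of the theorem. Here $\kappa_0$ must satisfy the conditions on $\bar\kappa$, except that it is the identity on the central $\mathbb G_m$. Then $\bar\kappa=\kappa_0\circ\tau$.

## 3. Three computations

**Lemma 2.** *For $R,R'\in\mathrm{Rep}({}^LG_1)$, the space $\mathrm{Hom}(R*\delta,R'*\delta[i])$ is zero for $i<0$ and equals $\mathrm{Hom}_{{}^LG_1}(R,R')$ for $i=0$.*

*Proof.* By duality we may assume that $R'$ is trivial, and then that $R$ has degree $0$. By (3), it suffices to show that $\langle\Lambda_b|R*\delta\rangle[d]$ lies in degrees $\le0$, with $\mathcal H^0$ the local system attached to the $\Sigma$-module $R^{\check G_1}$.

Stratify the affine Grassmannian by its orbits $\mathrm{Gr}^\mu$. By (2) and the perversity of $\mathcal S_R$, such an orbit contributes in degrees at most
$$\dim\mathrm{Gr}^\mu-\dim(\Lambda_b/\Lambda_b\cap\Lambda_{b'})=
\begin{cases}\sum_{j=1}^m\big(2(m-j)-2n\big)|\mu_j|&(m\le n),\\[2pt]
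\sum_{j=1}^n\big(2(n+1-j)-2m\big)|\mu_j|&(m>n).\end{cases}$$
This is negative unless $\mu=0$. The base point contributes the stalk of $\mathcal S_R$, which lies in degrees $\le0$ and has $\mathcal H^0=R^{\check G_1}$. ∎

Let $S_G$ be the spin representation of degree $1$, and let $S_H$ be the sum of the two half-spin representations of degree $1$. Each is irreducible for the $L$-group and faithful for the dual group. Their Satake sheaves are the constant perverse sheaves on the varieties of Lagrangians $N\subset M_x$ and $U\subset V_x$. Write $S_i=S_{G_i}$.

**Proposition 3.** *There is an isomorphism $\phi:S_2*\delta\cong(S_1\otimes\mathsf M)*\delta$ for some $\mathsf M\in\mathrm{Rep}(\Sigma\times\mathbb G_m)$.*

*Proof.* Take $D=x$. Then $S_G*\delta$ and $S_H*\delta$ lie in $\mathcal W(M_x\otimes V_x)$. Up to shift, they are the integrals of $\delta_{N\otimes V_x}$ over $N$ and of $\delta_{M_x\otimes U}$ over $U$.

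Everything is functorial in the formal disc. So we may work over the classifying stack $B\mathcal K$, where $\mathcal K$ is the automorphism group of a disc together with a pair of type $1$ on it. This group has two components.

*Semisimplicity.* Consider $S_G*\delta$ in the model of a fixed $M_x\otimes U$, and $S_H*\delta$ in the model of a fixed $N\otimes V_x$. Each is the direct image of a constant sheaf under a projective map from a vector bundle over the variety of Lagrangians. By [BBD], its perverse cohomology is semisimple and satisfies hard Lefschetz for the Plücker class. That class is equivariant, so Deligne's splitting [De] applies over $B\mathcal K$. Both objects are therefore sums of shifted simple objects.

*The simple objects.* View a simple object $K$ in the model $\mathcal H_{N\otimes V_x}=\mathrm D(V_x^n)$. The subgroup $\mathrm{GL}_n\times\mathrm O(V_x)$ meets both components of $\mathcal K$. Hence $K$ is a simple perverse sheaf equivariant for this subgroup, and is determined by that sheaf.

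The Siegel unipotent group acts by tensoring with the sheaves $\mathcal L_\psi(\sum s_{ij}(v_i,v_j))$. So $K$ is supported on tuples $(v_1,\dots,v_n)$ with isotropic span. Equivariance under a Weyl element says that $K$ is isomorphic to its Fourier transform in the variable $v_n$.

Let $r$ be the largest rank of a tuple at which $K$ has a nonzero stalk, and suppose $r<n$. By $\mathrm{GL}_n$-equivariance we can choose such a tuple with $v_1,\dots,v_{n-1}$ spanning a space $Q$ of dimension $r$. Restrict $K$ to the slice $\{(v_1,\dots,v_{n-1})\}\times V_x$. The restriction is supported on $Q$ by maximality of $r$. It is constant and nonzero on $Q$ by equivariance. Its Fourier transform has support $Q^\perp$, so $Q=Q^\perp$ and $r=m$. In all cases, $r=\min(n,m)$.

By Witt's theorem, the isotropic tuples of this rank form a single orbit. Its stabilizer is connected if $m\le n$ and has two components if $m>n$. Thus there is at most one simple object in the first case, and at most two in the second.

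By Lemma 2, $S_1*\delta$ has only scalar endomorphisms, so it is a shifted simple object. For $m>n$, the same lemma shows that it differs from its twist by $\mathrm{sgn}$. These objects therefore exhaust the simple ones, and the proposition follows. ∎

The last computation serves to identify $\mathsf M$ and $\kappa_0(\sigma)$. Fix $x$ and a split pair $b$ of type $a$, and let $\sigma$ act on $b$ by a reflection of $V$. Let $b_0$ be the split pair of type $0$ obtained by replacing $A$ by $A(-ax)$.

For large $D$, let $L_0\subset J_D^\perp/J_D$ be the Lagrangian given by the summand $\mathcal O^n\otimes V$. Orient it so that $\mathrm{or}(L_0,\Lambda_{b_0})$ is trivial. Define a character of $\Sigma\times\mathbb G_m$ by
$$\chi(K)=t^{\,nma-\dim(L_0\cap\Lambda_{b_0})}\sum_i\big[H^i\langle L_0|K\rangle\big]\,t^i.$$
It is linear over $\mathrm{Rep}(\Sigma\times\mathbb G_m)$.

**Lemma 4.** *Let $R$ have degree $a$. If $R\in\mathrm{Rep}({}^LH)$, then $\chi(R*\delta)$ is the graded character of $H^*(\mathrm{Gr}_H,\mathcal S_R)$. If $R\in\mathrm{Rep}(\check G)$, then*
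$$\chi(R*\delta)=\sum_{\mu\in\mathbb Z^n}\dim R_\mu\prod_{j=1}^n t^{(j-m)(2\mu_j-a)}\,\mathrm{sgn}^{\mu_j},$$
*where the weight $\mu$ labels the modification $M'=\bigoplus_j\big(\mathcal O(-\mu_jx)\oplus A((\mu_j-a)x)\big)$.*

*Proof.* For a modification of $V$, the dimension of $L_0\cap\Lambda_{b'}$ is that of $L_0\cap\Lambda_{b_0}$ minus $nma$. Also $b_0\dashrightarrow b'$ is split, so $\mathrm{or}(L_0,\Lambda_{b'})$ is equivariantly trivial by the construction in Lemma 1. Now apply (2).

For modifications of $M$, use the semi-infinite orbits of a Borel subgroup preserving $\mathcal O^n$. By [MV], the compactly supported cohomology of $\mathcal S_R$ on the orbit of $\mu$ is $R_\mu$. With suitable numbering, it lies in degree $\sum j(2\mu_j-a)$.

On this orbit the intersection dimension drops by $2m\sum\mu_j$. The sign local system compares $\det(M_0:M')^m$ with $\det(\mathcal O^n\otimes V:N'\otimes V)$, where $N'$ is the intersection of $M'$ with the generic span of $\mathcal O^n$. It is constant, since the orbit is an increasing union of affine spaces and $p\neq2$. The reflection acts trivially on the first line and by $(-1)^{\sum\mu_j}$ on the second. All contributions have degrees of the same parity, so they add. ∎

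Setting $\mathrm{sgn}=1$, we get
$$\chi(S_G*\delta)=\prod_{j=1}^n(t^{j-m}+t^{m-j}),\qquad \chi(S_H*\delta)=\prod_{j=0}^{m-1}(t^j+t^{-j}).$$
Hence the $\mathbb G_m$-character of $\mathsf M$ is
$$\prod_{j=1}^{n-m}(t^j+t^{-j})\quad(m\le n),\qquad\prod_{j=0}^{m-n-1}(t^j+t^{-j})\quad(m>n).\tag{4}$$
In particular, all weights of $\mathsf M$ have the same parity.

## 4. From the spin representation to all representations

### Step 1. Fusion

Call a representation of $\mathbb G$ *homogeneous* if both central $\mathbb G_m$'s and the element $-1$ of the last factor act by scalars. Take morphisms
$$f:R_1*\delta\to R_1'*\delta,\qquad g:R_2*\delta\to R_2'*\delta$$
with all four representations homogeneous. Apply Hecke functors at $x_2$ to $u_1f$, and at $x_1$ to $u_2g$. This gives two composites
$$f_1g_2,\ g_2f_1:(R_1\boxtimes R_2)*\delta\to T:=(R_1'\boxtimes R_2')*\delta.$$

**Lemma 5.** *There is a scalar $q\ne0$ such that $f_1g_2=q\,g_2f_1$ off the diagonal and over every point of the diagonal.*

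*Proof.* Off the diagonal, $E_b$ is a direct sum, $u_1K=K\boxtimes\delta$ and $u_2K=\delta\boxtimes K$. The roots $\beta$ and the Satake sheaves factor as well. These factorizations respect composition up to signs that depend only on the degrees and on the parities of the shifts. Hence both composites are nonzero scalar multiples of $f\boxtimes g$.

Let $i$ be the inclusion of the diagonal in $X^2$, or of $(x,x)$ in $\{x\}\times X$. Then
$$i^!T=i^*T\otimes i^!\bar{\mathbb Q}_\ell=i^*T[-2].\tag{5}$$
Indeed, this holds for Satake sheaves by local acyclicity. It is preserved by tensoring with $\delta_{\Lambda_{b'}}$, as one sees in the model of $\Lambda_{b'}$, and by proper direct image.

Over $\{x\}\times X$, a map to $T$ that vanishes off the diagonal factors through $i_*i^!T$. The map $i^!T\to i^*T$ is zero, since $i^!\bar{\mathbb Q}_\ell\to i^*\bar{\mathbb Q}_\ell$ is zero on a point. So the original map vanishes over $(x,x)$. ∎

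### Step 2. A commutative algebra

Let $\mathcal E$ be the internal endomorphism algebra of $\delta$ for the action of $\mathrm{Rep}(\mathbb G)$. It is an associative algebra with a rational $\mathbb G$-action, characterized by
$$\mathrm{Hom}(R*\delta,R'*\delta)=\mathrm{Hom}_{\mathbb G}(R,R'\otimes\mathcal E).$$
Thus morphisms are equivariant matrices with entries in $\mathcal E$, and composition is matrix multiplication. Applying a Hecke functor tensors a matrix with an identity matrix.

A morphism vanishes over every point of $X$ exactly when its entries lie in a certain proper, $\mathbb G$-stable, two-sided ideal $\mathcal I$. Let $\mathcal A\subset\mathcal E/\mathcal I$ be the subalgebra generated by the entries of $\phi$ and $\phi^{-1}$.

By (4), Lemma 5 applies to $f=g=\phi$. It gives $yz=q\,zy$ for all entries $y,z$ of $\phi$. If $q\ne1$, then $y^2=0$ for each entry, so all sufficiently long products of entries vanish. This is impossible, because every Kronecker power of $\phi$ is invertible. So the entries of $\phi$ commute. An element commuting with all entries of $\phi$ also commutes with those of $\phi^{-1}$. Hence $\mathcal A$ is commutative.

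### Step 3. A retraction

The matrix $\phi$ embeds $Y=\operatorname{Spec}\mathcal A$ as a closed $\mathbb G$-stable subscheme of $\mathrm{Isom}(S_2,S_1\otimes\mathsf M)$. Since $S_2$ is faithful, $Y$ is a $\check G_2$-torsor over $\operatorname{Spec}\mathcal A^\circ$, where $\mathcal A^\circ=\mathcal A^{\check G_2}$.

By Lemma 2, the $\mathbb G_m$-grading of $\mathcal A^\circ$ is nonnegative, with $\mathcal A^\circ_0=\bar{\mathbb Q}_\ell$. The positive part therefore defines a $\mathbb G$-fixed point of the base. Choose a point $\phi_0\in Y$ above it.

The stabilizer $\Gamma$ of $\phi_0$ maps isomorphically to $\mathbb G/\check G_2={}^LG_1\times\mathbb G_m$. So $\Gamma$ is the graph of a homomorphism $\kappa_0:{}^LG_1\times\mathbb G_m\to{}^LG_2$ over $\Sigma$, and $\phi_0$ is an isomorphism
$$\kappa_0^*S_2\cong S_1\otimes\mathsf M.\tag{6}$$

The torsor has a $\Gamma$-equivariant section through $\phi_0$. To construct it, suppose we have one modulo $\mathcal A^\circ_{\ge j}$. By smoothness, its lifts modulo $\mathcal A^\circ_{\ge j+1}$ form a nonempty finite-dimensional affine space. The reductive group $\Gamma$ fixes a point of this space. In the limit we get an equivariant map $\mathcal A\to\prod_j\mathcal A_j^\circ$. It lands in $\mathcal A^\circ$ because it commutes with $\mathbb G_m\subset\Gamma$.

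Thus $Y=\mathbb G\times^\Gamma\operatorname{Spec}\mathcal A^\circ$. Projection to $\mathbb G/\Gamma$ gives an equivariant algebra homomorphism
$$\mathcal O(\mathbb G/\Gamma)\to\mathcal E/\mathcal I.\tag{7}$$

### Step 4. The isomorphisms

By semisimplicity, lift (7) to a $\mathbb G$-linear map into $\mathcal E$. For $R\in\mathrm{Rep}({}^LG_2)$, the identity $R\to\kappa_0^*R$ is $\Gamma$-linear. So $g\mapsto g\circ\mathrm{id}\circ g^{-1}$ is an equivariant matrix of functions on $\mathbb G/\Gamma$. Its image defines
$$\varepsilon_R:R*\delta\to\kappa_0^*R*\delta,$$
which is functorial in $R$. Since (7) is multiplicative, $\varepsilon_R$ is invertible over every point, hence invertible. For the same reason, (b) holds.

For (a), take $R_1,R_2$ irreducible. By (4) and (6), $\kappa_0$ is the identity on the central $\mathbb G_m$, and maps the element $-1$ of the last factor into the central $\mathbb G_m$. So each $\kappa_0^*R_i$ is homogeneous. Lemma 5 applies to $\varepsilon_{R_1}$ and $\varepsilon_{R_2}$, and (b) forces $q=1$.

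For (c), put $R'=\kappa_0^*(R_1\otimes R_2)$, with weight spaces $R'_w\in\mathrm{Rep}({}^LG_1)$. Write the ratio of the two sides of (H1) or (H2) as $1+\xi$, and consider the component of $\xi$ from weight $w$ to weight $w'\ge w$.

- For (H1), by (a) and (5) it comes from a map $R'_w*\delta\to R'_{w'}*\delta[w-w'-2]$. This is zero by Lemma 2.
- For (H2), its entries are scalars by Lemma 2 and lie in $\mathcal I$ by (b). So they are zero.

By construction, $\varepsilon_{R\otimes\mathrm{sgn}}=\varepsilon_R\otimes\mathrm{sgn}$. A $\check G_2$-linear map $R_1\to R_2$ is a sum of ${}^LG_2$-linear maps to $R_2$ and $R_2\otimes\mathrm{sgn}$. Since $\mathrm{sgn}$ is trivialized on $\tilde X$, the pullbacks of the $\alpha_R$ commute with all such maps. They therefore extend to direct summands, that is, to all of $\mathrm{Rep}(\check G_2)$.

### Step 5. Identification of $\kappa_0$

Taking determinants in (6) shows that $\kappa_0$ maps $\mathrm{Spin}\times\mathbb G_m$ into $\mathrm{Spin}$. It remains to prove (1).

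Restrict to a maximal torus. Let $y_j^{\pm1}$ be the weights of $\kappa_0^*W_{G_2}$ and $z_j^{\pm1}$ those of $W_{G_1}$, omitting the unpaired trivial weight of $W_G$. Up to a monomial, (6) reads
$$\prod_j(1+y_j)=\prod_j(1+z_j)\prod_j(1+t^{2j}),$$
where the last product has the range in (4).

Such a product determines the multiset $\{y_j^{\pm1}\}$. To see this, order the weight lattice and arrange that all $y_j\ge1$. The smallest $y_j$ can then be read from the lowest terms and its factor cancelled. This proves (1) on the identity component.

For the value at $\sigma$, apply Lemma 4 with $t=1$ to $\varepsilon_{W_{G_2}}$.

*Case $m\le n$.* We get $\kappa_0^*W_G|_\Sigma=1+2n\,\mathrm{sgn}$, so $-\kappa_0(\sigma)$ is a reflection of $W_G$. It preserves $W_H$ and induces the outer automorphism of $\mathrm{SO}(W_H)$, so its determinant on $W_H$ is $-1$. It is therefore a reflection of $W_H$ extended by the identity. This gives (1).

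*Case $m>n$.* Let $\gamma=\mathrm{diag}(-1,\dots,-1,1)\in\mathrm{SO}(W_G)$. Lemma 4 says that $\kappa_0(\gamma\sigma)$ is a reflection of $W_H$. On the summand $W_G$, the element $\kappa_0(\sigma)$ acts by $\pm1$, by Schur's lemma. Since $\gamma$ has at least two eigenvalues $-1$, the sign must be $-1$. Then $\kappa_0(\sigma)$ is the identity on the complement. This gives (1).

The theorem is proved. ∎

## 5. The two corrections are necessary

This section is not used in the proof.

### The value at $\sigma$

In [Ly, §2.5.2], $\bar\kappa(\sigma)$ acts on $W_G$ as a product of two reflections. In (1) it acts as minus a reflection. For $m=n=2$ these give involutions of $\check G=\mathrm{GSp}_4$ with similitude $-1$ and $+1$ respectively. So the two pullbacks of the similitude character $\nu$ differ by $\mathrm{sgn}$.

The functor $\mathrm{Hk}(\nu,-)$ is pullback along an automorphism of $X\times\mathrm{Bun}_G$ over $X$. If both versions held, we would have $\bar{\mathbb Q}_\ell\boxtimes FK\cong\mathrm{sgn}\boxtimes FK$ for all $K$. For connected $\tilde X$ this forces $F=0$. But all stalks of $\Theta$ are nonzero.

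### Condition (H1) on all of $X^2$

The obstruction is of the same kind as the commutator relations of [LW] and [Liu].

**Proposition 6.** *For $n=1$, $m=3$ and the trivial cover, no functorial isomorphisms $\alpha_R$ satisfy (H1) on all of $X^2$.*

*Proof.* Let $R$ be a half-spin representation of degree $1$. Its Hecke correspondence is a $\mathbb P^3$-bundle, and $\kappa^*R=S\otimes(t\oplus t^{-1})$ with $\dim S=2$. Let $K$ be the $!$-direct image of the constant sheaf under $A\mapsto\mathcal O\oplus A$. We work where $V$ is very positive. There $FK$ is a shifted constant sheaf, by (2).

The sheaf $\mathrm{Hk}(S,K)$ is the direct image from the stack of colength-one subsheaves $M'\subset\mathcal O\oplus A$. Restriction to $M'=\mathcal O\oplus A(-x)$ gives a map $r:\mathrm{Hk}(S,K)\to\bar{\mathbb Q}_\ell\boxtimes K[1]$. Its two iterates agree up to sign, since the convolution maps are isomorphisms near $\mathcal O\oplus A(-x_1-x_2)$.

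The map $F(r)$ is surjective on stalks, because $\dim H^0(M'\otimes V)$ drops by $6$ on the complementary affine line. Hence $F(r)\circ\alpha_R$ is fibre integration against two classes $u$ and $u\eta$ on the $\mathbb P^3$-bundle. Here $u\in H^0$ is invertible and $\eta\in H^2$ is nonzero on the fibres.

Fix $V$ and $x_1$, and let $x_2$ vary. The two orders of modification give smooth projective sevenfolds $Z,Z'$. They are small resolutions of a variety $\bar Z$. Since $\mathrm{PGSO}_6=\mathrm{PGL}_4$, they parametrize chains of two colength-one modifications of a rank-four bundle. They differ by the ordinary flop of a family of lines $c$ parametrized by $\mathrm{Gr}(2,4)$.

The commutativity isomorphism $H^*(Z)\cong IH^*(\bar Z)\cong H^*(Z')$ is an isometry, and commutes with an ample class $\omega$ of $\bar Z$. By (H1), it would send $1,\eta_1,\eta_2,\eta_1\eta_2$ to the corresponding primed classes, up to a common scalar which must be $1$. Thus $\omega^4\eta_1^2\eta_2=\omega^4\eta_1'^2\eta_2'$.

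But the flop formula gives
$$\omega^4\eta_1^2\eta_2-\omega^4\eta_1'^2\eta_2'=\deg_\omega\mathrm{Gr}(2,4)\cdot(\eta_1\cdot c)^2(\eta_2\cdot c).$$
The curve $c$ and its flop $c'$ each map to a line in the first $\mathbb P^3$ of their chain. So $\eta_1\cdot c\ne0$ and $\eta_2\cdot c=-\eta_2'\cdot c'\ne0$, a contradiction. ∎
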